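\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Nota}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Fact}[Def]{Fact}
\newtheorem{Facts}[Def]{Facts}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\vph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Mon}{\mathrm{Mon}}

\title{Thin monodromy in arbitrarily many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

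\begin{document}

\begin{abstract}
For every $n$, we construct a family of abelian varieties with $n$ effective
parameters whose monodromy group is Zariski dense in an almost $\Q$-simple
group, but is neither arithmetic nor finitely presented.
The base can be taken projective; alternatively, the family can be given
a complex reflection as a local monodromy.
The bases lie in arithmetic ball quotients, where they approximate every germ
of a submanifold of positive dimension and codimension.
The same approximation holds for Lauricella's $F_D$ with suitable
parameters, in up to nine variables.
\end{abstract}
\maketitle

\section{Introduction}\label{section-intro}
Lauricella's function $F_D(a,b,c;x)$, where $x=(x_1,\ldots,x_m)$ and
$b=(b_1,\ldots,b_m)$, is a constant multiple of the integral
\begin{align}\label{integral}
\int_0^1 t^{a-1}(1-t)^{c-a-1}\prod_{k=1}^m(1-x_kt)^{-b_k}\,dt .
\end{align}
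For rational parameters, this is a period of a family of algebraic curves.
The monodromy group $\Ga$ of any algebraic family preserves a lattice,
so it is contained in the group of integer points of its Zariski closure $G$.
It is called \emph{arithmetic} if it has finite index there, and
\emph{thin} otherwise.
Griffiths and Schmid \cite{GS} asked whether $\Ga$ is always arithmetic.

The answer is negative when there are few variables.
Thin groups with $G$ almost $\Q$-simple occur among the monodromy groups of
$F_D$ for $m\leq 3$ \cite{DM}, and in many families with one parameter; see
\cite{BT}, \cite{FMS}, \cite{Filip}, and \cite{YZ}.
Nori \cite{Nori2} gave a monodromy group which is not finitely presented,
and in his example $G$ is a product.
With many variables, the known results point the other way.
For instance, Venkataramana \cite{Ve} proved that the monodromy group of
the curves $y^d=\prod_{i=0}^{n}(t-x_i)^{k_i}$, with all $k_i$ prime to $d$,
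is arithmetic for $n\geq 2d$.
We know of no earlier thin example in which $G$ is almost $\Q$-simple and
the period map has rank greater than three.

It is therefore natural to ask whether a simple Zariski closure and
many effective variables force arithmeticity.
One may also require a complex reflection as a local monodromy,
since hypergeometric systems usually have one.
Lauricella's $F_C$ is a typical case. Goto \cite{Goto} showed that its
monodromy group is generated by commuting matrices and one reflection, which
preserve the intersection form, and Goto and Koike \cite{GK} studied its
Zariski closure.

We show that the answer is negative for every number of variables.
Let $M$ be the quotient of the $m$-dimensional ball, $m\geq 2$, by an
arithmetic group attached to a Hermitian form over an imaginary quadratic or
biquadratic field. It carries a family of abelian varieties with
arithmetic monodromy.
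Our main theorem (Theorem \ref{main}) says the following.
\emph{Every germ of a complex submanifold of $M$ of dimension $n$, with
$1\leq n\leq m-1$, is a limit of $n$-dimensional algebraic subvarieties whose
monodromy groups are Zariski dense, thin, and not finitely presented.}

In particular, we obtain thin monodromy over smooth projective varieties of
every dimension (Corollary \ref{all-dim}).
In every dimension we can also arrange a complex reflection as a local
monodromy (Theorem \ref{reflection}).
In Section \ref{section-FD}, we transfer the main theorem to
the parameter space of $F_D$.
The main theorem has no covering analogue in higher rank:
there, every subvariety of positive dimension through a very general point
has arithmetic monodromy (Proposition \ref{higher-rank}).

Our subvarieties lie in fibers of maps from finite covers of $M$ to
elliptic curves. The proof has two steps.
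First, the lifts of these maps are dense among all holomorphic functions
on the ball.
Second, if such a function is odd under a reflection, then the map contracts
the mirror. The lifts of the mirror then detect infinitely many independent
classes in the second homology of the monodromy group of a general fiber.

We rely on the structure of the Albanese variety of $M$, due to
Murty and Ramakrishnan \cite{MR} for $m=2$ and to Liu \cite{Liu} in general.
The idea of obtaining groups without finite presentation from maps to curves
is due to Kapovich \cite{Kap1}, \cite{Kap2}, who applied it to surfaces.
His results give such monodromy groups over curves.
For maps with isolated singularities in higher dimension, see \cite{DPS} and
\cite{LP}. Hecke translates of holomorphic $1$-forms are used in
Eyssidieux's theorem on the Albanese map, of which \cite{LP} gives an account.

All our examples have real rank one. We do not decide the arithmeticity of
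$F_C$ itself; see Remark \ref{limits}.

\section{Ball quotients and local systems}\label{section-ball}
We begin by fixing notation and listing the results that we quote.

\begin{Nota}\label{notation}
\begin{enumerate}[(i)]
\item $E\subset\C$ is an imaginary quadratic field or a biquadratic CM field.
Examples are $\Q(e^{2\pi\sqrt{-1}/d})$ for $d=3,4,8,12$.
Its maximal real subfield is $F$.
\item $V$ is an $E$-vector space of dimension $m+1\geq 3$, with a Hermitian
form $h$ of signature $(m,1)$. If $F\neq\Q$, we assume that $h$ is positive
definite at the other real place of $F$.
\item $U$ is the group of $E$-linear isometries of $(V,h)$.
It is dense in $U(m,1)$, by the Cayley transform.
The group $G:=\mathrm{Res}_{F/\Q}SU(V,h)$ is almost $\Q$-simple.
\item $\B$ is the set of negative lines in $V\otimes_E\C$.
An orthogonal basis identifies it with the unit ball of $\C^m$.
\item A \emph{level} is a torsion-free arithmetic subgroup $\La$ of $G(\Q)$.
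It acts freely on $\B$, and we put $M_\La:=\La\backslash\B$.
\end{enumerate}
\end{Nota}

\begin{Facts}[\cite{BB}, \cite{Borel1}, \cite{Borel2}, \cite{Sh1}]\label{ball}
Let $\La$ be a level.
\begin{enumerate}[{\rm (i)}]
\item $\La$ is Zariski dense in $G$.
\item $M_\La$ is a smooth quasi-projective variety, and it is projective if $h$
is anisotropic. A holomorphic map from a smooth variety to $M_\La$ is algebraic.
\item A $\La$-stable $\CO_E$-lattice in $V$ defines a local system on $M_\La$.
It is the first homology of a polarized family of abelian varieties, whose
period map is an immersion.
\end{enumerate}
\end{Facts}

For an irreducible subvariety $Z\subset M_\La$ with smooth locus
$Z^{\rm reg}$, we put
$$
\Mon(Z):=\mathrm{Im}\bigl(\pi_1(Z^{\rm reg})\to\pi_1(M_\La)=\La\bigr).
$$
This group is defined up to conjugation. It is the monodromy group of the
family in (iii), restricted to $Z^{\rm reg}$.

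\begin{Facts}[\cite{Nori1}, \cite{Verdier}, \cite{GM}]\label{top}
Let $f:Y\to Y'$ be a dominant morphism of smooth connected varieties.
\begin{enumerate}[{\rm (i)}]
\item The group $f_*\pi_1(Y)$ has finite index in $\pi_1(Y')$.
The two are equal if $f$ is an open immersion.
\item Over a dense Zariski open subset of $Y'$, the map $f$ is smooth and is a
locally trivial topological fibration.
\item If $Y$ is locally closed in a projective space and $\dim Y\geq 2$, then a
general hyperplane section of $Y$ is smooth and connected, and its
fundamental group maps onto $\pi_1(Y)$.
\end{enumerate}
\end{Facts}

\begin{Fact}[Theorem 1.1 in \cite{Liu}; see also \cite{Kazhdan}, \cite{Sh2},
\cite{MR}]\label{albanese}
For a sufficiently small congruence subgroup of $U$, the toroidal
compactification of the corresponding quotient of $\B$ has a nonzero
Albanese variety.
Up to isogeny, this is a factor of a product of varieties $A\otimes_E\C$.
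Here each $A$ is an abelian variety over $E$ such that
$\mathrm{End}_E(A)\otimes\Q$ contains a number field of degree $2\dim A$.
\end{Fact}

\section{Functions with elliptic periods}\label{section-functions}
This section provides a large supply of maps from ball quotients to
elliptic curves.

\begin{Lem}\label{elliptic}
For some level $\La$, there is a nonconstant morphism from $M_\La$ to an
elliptic curve with complex multiplication.
\end{Lem}
\begin{proof}
We use the theory of reflex types in Section 8 of \cite{Sh3}.
Let $A$ be as in Fact \ref{albanese}, and let $A'$ be a simple factor of
$A\otimes_E\C$.
The complex multiplication of $A$ is defined over $E$, so the common reflex
field $K^*$ of $A$ and $A'$ is contained in $E$.
The reflex type is a primitive CM type of $K^*$.
A biquadratic field has no primitive CM type, because a type
$\{\sigma,\tau\}$ is stable under $\sigma^{-1}\tau$.
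Hence $K^*$ is imaginary quadratic.
The primitive type of $A'$ is the reflex of its reflex, so $A'$ is an
elliptic curve with complex multiplication.

Compose the Albanese map with a surjection onto such a factor.
The determinant of an element of an arithmetic subgroup of $U$ is a root of
unity in $E$. Hence the congruence subgroup contains a level with
finite index, and we pull the map back to this level.
\end{proof}

We write this elliptic curve as the quotient of $\C$ by a lattice contained in
an imaginary quadratic field $E_0$.

\begin{Def}
Let $\CP$ be the set of holomorphic functions $\vph$ on $\B$ which descend to a
morphism of varieties $M_\La\to\C/\Omega$, for some level $\La$ and some
lattice $\Omega\subset E_0$.
\end{Def}

We may always shrink $\La$ and enlarge $\Omega$.
Any two levels are commensurable, and so are any two lattices in $E_0$.
Thus $\CP$ is an $E_0$-vector space.
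It contains the constants, and it contains a nonconstant function by
Lemma \ref{elliptic}.
For $g\in U$, the function $\vph\circ g$ descends to $M_{g^{-1}\La g}$.
By Facts \ref{ball} (ii), $\CP$ is therefore stable under $U$.

\begin{Prop}\label{dense}
The space $\CP$ is dense in the space of holomorphic functions on $\B$,
for uniform convergence on compact sets.
\end{Prop}
\begin{proof}
Since $E_0$ is dense in $\C$ and $U$ is dense in $U(m,1)$, the closure
$\overline{\CP}$ is a complex vector space stable under $U(m,1)$.
Let $z_1,\ldots,z_m$ be the coordinates of the unit ball, and let $P_j$ be the
space of homogeneous polynomials of degree $j$.
Averaging over the rotations $z\mapsto e^{\sqrt{-1}\theta}z$ against characters
shows that $\overline{\CP}$ contains the homogeneous components of each of
its elements.
As $P_j$ is irreducible under $U(m)$, we have $P_j\subset\overline{\CP}$
whenever $P_j\cap\overline{\CP}\neq 0$.
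This happens for some $j\geq 1$.

Put $\pa_k:=\pa/\pa z_k$ and $\Theta:=\sum_k z_k\pa_k$.
For $a\in\C^m$, the vector field
$$
\sum_k a_k\pa_k-\Bigl(\sum_k\overline{a}_kz_k\Bigr)\Theta
$$
generates a one-parameter subgroup of $U(m,1)$.
Difference quotients converge uniformly on compact sets, so this vector field
preserves $\overline{\CP}$.
Comparing $a$ with $\sqrt{-1}\,a$, we see that $\pa_k$ and $z_k\Theta$ both
preserve $\overline{\CP}$.
For $j\geq 1$, they give nonzero maps $P_j\to P_{j-1}$ and $P_j\to P_{j+1}$.
Hence $\overline{\CP}$ contains all polynomials, which are dense.
\end{proof}

\section{Monodromy groups}\label{section-MR}
Fix a level $\La_0$ and put $M_0:=M_{\La_0}$.

\begin{Def}\label{converge}
Let $S$ be a germ of an $n$-dimensional complex submanifold of a smooth variety
of dimension $m$.
Take local holomorphic coordinates $(t,u)\in\C^n\times\C^{m-n}$, centered at
the base point of $S$, in which $S=(u=0)$.
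A sequence of $n$-dimensional subvarieties $Z_j$ \emph{converges to $S$} if
each $Z_j$ contains the graph $u=\eta_j(t)$ of a holomorphic map $\eta_j$,
where the $\eta_j$ are defined on a fixed polydisc about $0$ and tend to $0$
uniformly.
\end{Def}

The following is our main theorem.

\begin{Th}\label{main}
Let $S$ be a germ of a complex submanifold of $M_0$ of dimension $n$, with
$1\leq n\leq m-1$.
There is a sequence of irreducible $n$-dimensional subvarieties
$Z_j\subset M_0$ converging to $S$ such that each $\Mon(Z_j)$
\begin{enumerate}[{\rm (i)}]
\item is Zariski dense in $G$,
\item has infinite index in $\La_0$,
\item is not finitely presented.
\end{enumerate}
\end{Th}

The second theorem gives smooth examples with a prescribed local monodromy.
By a \emph{complex reflection} we mean an element of $U$ of finite order whose
fixed space is a hyperplane of $V$.

\begin{Th}\label{reflection}
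Let $\zeta\neq 1$ be a root of unity in $E$.
There are a complex reflection $r$ with eigenvalue $\zeta$, a level $\La$
normalized by $r$, and a smooth connected closed hypersurface
$X\subset M_\La$ stable under $r$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\Mon(X)$ is Zariski dense in $G$, thin, and not finitely presented.
\item Let $X^\circ$ be the open subset of $X$ on which $\langle r\rangle$ acts
freely. The family of abelian varieties descends to
$X':=X^\circ/\langle r\rangle$.
Its monodromy group contains $\Mon(X)$ with finite index, and $r$ is its
circuit transformation around a boundary divisor of $X'$.
\end{enumerate}
\end{Th}

We prove both theorems in Section \ref{section-proof}.

\begin{Cor}\label{all-dim}
For every $n\geq 1$, there is a smooth projective variety of dimension $n$
carrying a polarized family of abelian varieties of dimension $2n+4$, such that
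\begin{enumerate}[{\rm (i)}]
\item the period map is an immersion,
\item the Zariski closure of the monodromy group is almost $\Q$-simple,
\item the monodromy group is thin and is not finitely presented.
\end{enumerate}
\end{Cor}
\begin{proof}
Take $m=n+1$, $E=\Q(\sqrt{-1},\sqrt{2})$, and
$$
h(w,w)=|w_1|^2+\cdots+|w_m|^2-\sqrt{2}\,|w_0|^2 .
$$
This form is definite at the other real place, so every $M_\La$ is projective.
Apply Theorem \ref{reflection} (i) and Facts \ref{ball} (iii).
\end{proof}

The hypersurface $X$ will be a component of a general fiber of a morphism.
Thus subvarieties with thin monodromy cover a dense Zariski open subset of
$M_\La$. This cannot happen in higher rank.

\begin{Prop}\label{higher-rank}
Let $N$ be the quotient of a bounded symmetric domain by a torsion-free
arithmetic subgroup of an almost $\Q$-simple group of real rank at least two.
There is a countable union $\Sigma$ of proper closed subvarieties of $N$ with
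the following property.
If $Z\subset N$ is an irreducible subvariety of positive dimension and
$Z\not\subset\Sigma$, then the image of $\pi_1(Z^{\rm reg})$ has finite index
in $\pi_1(N)$.
\end{Prop}

This follows from Margulis' normal subgroup theorem by an argument familiar
from the theory of Shafarevich maps \cite{Kollar}.
We include it in Appendix \ref{section-pi1}.

\begin{Rem}\label{limits}
Proposition \ref{higher-rank} says nothing about subvarieties of $\Sigma$.
We do not know whether a thin monodromy group, Zariski dense in an almost
$\Q$-simple group of real rank at least two, can have a period map of
arbitrarily large rank.
For systems such as $F_C$, Theorem \ref{reflection} shows that
arithmeticity is not a formal consequence of Zariski density,
the presence of a reflection, and the number of effective variables.
\end{Rem}

\section{Restrictions of Lauricella's $F_D$}\label{section-FD}
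We now apply Theorem \ref{main} to the integral (\ref{integral}). Put
$$
T:=\{x\in\C^m \mid x_k\neq 0,1,\ \ x_k\neq x_l\ (k\neq l)\}.
$$
Let $m\geq 2$ and $d\in\{3,4,6\}$. We assume that the $m+3$ numbers
\begin{align}\label{weights}
1-a,\quad 1+a-c,\quad b_1,\ \ldots,\ b_m,\quad c-\sum_k b_k,
\end{align}
whose sum is $2$, belong to $\frac1d\Z$ and lie strictly between $0$ and $1$.

\begin{Fact}[\cite{DM}]\label{schwarz}
The twisted homology group of {\rm (\ref{integral})} is defined over
$E=\Q(e^{2\pi\sqrt{-1}/d})$.
The monodromy preserves an $\CO_E$-lattice and a Hermitian form of signature
$(m,1)$, given by the intersection form.
The Schwarz map from the universal cover of $T$ to $\B$ is equivariant and
locally biholomorphic.
\end{Fact}

\begin{Cor}\label{FD}
Let $S$ be a germ of a complex submanifold of $T$ with $1\leq\dim S\leq m-1$.
Then $S$ is a limit of irreducible subvarieties $Z_j\subset T$ such that the
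monodromy group of the system for $F_D$, restricted to $Z_j^{\rm reg}$, is
thin and not finitely presented.
Its Zariski closure in $GL_{m+1}(\C)$ contains $SL_{m+1}(\C)$.
\end{Cor}
\begin{proof}
There is a connected finite \'etale cover $T'\to T$ whose monodromy lies in a
level $\La_0$.
By Fact \ref{schwarz} and Facts \ref{ball} (ii), the Schwarz map descends to an
\'etale morphism $T'\to M_0$.
Transport $S$ to $M_0$, and take the subvarieties given by Theorem \ref{main}.
In the preimage of each one in $T'$, take the irreducible component
containing the lifted graph. Let $Z_j$ be its image in $T$.
This component dominates both $Z_j$ and the subvariety of $M_0$.
By Facts \ref{top} (i), the three monodromy groups are commensurable,
and the assertions follow.
\end{proof}

\begin{Ex}
All the numbers (\ref{weights}) are equal to $1/d$ in the following cases.
$$
\begin{array}{|c|c|c|c|c|}
\hline
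d & m & a & b_k & c \\ \hline
3 & 3 & 2/3 & 1/3 & 4/3 \\ \hline
4 & 5 & 3/4 & 1/4 & 3/2 \\ \hline
6 & 9 & 5/6 & 1/6 & 5/3 \\ \hline
\end{array}
$$
In the last case, a general hyperplane of $T$ carries the full monodromy group,
which is arithmetic.
Nevertheless, each of its germs is a limit of eight-dimensional subvarieties on
which the system is irreducible and has a monodromy group without finite
presentation.
\end{Ex}

\section{Proof of the main theorem}\label{section-proof}
First, we choose reflections whose mirrors contain compact curves.
Second, we study the fibers of a function in $\CP$ that is odd under such a
reflection.
Finally, we deduce Theorems \ref{main} and \ref{reflection} from
Proposition \ref{dense}.

\subsection{Admissible reflections}
Let $v\in V$ satisfy $h(v,v)>0$.
Let $s\in U$ be the reflection which sends $v$ to $-v$ and fixes $v^\perp$.
Its fixed locus in $\B$ is the \emph{mirror} $\B_v$, formed by the negative
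lines orthogonal to $v$.
We call $s$ \emph{admissible} if $v^\perp$ contains an anisotropic $E$-plane $W$
of signature $(1,1)$.

\begin{Lem}\label{basis}
There is an orthogonal basis $e_0,\ldots,e_m$ of $V$ such that $h(e_0,e_0)<0$
and $Ee_0+Ee_1$ is anisotropic.
Moreover, every point of $\B$ is moved by some admissible reflection.
\end{Lem}
\begin{proof}
If $F\neq\Q$, then $V$ itself is anisotropic, and any orthogonal basis will do
after reordering.
Let $F=\Q$, and choose a negative vector $e_0$.
On $e_0^\perp$, the function $h(w,w)$ is a positive definite rational quadratic
form in $2m\geq 4$ variables, so it represents every positive rational number.
Choose $e_1\in e_0^\perp$ such that $-h(e_0,e_0)h(e_1,e_1)$ is not a norm
from $E$. Then $Ee_0+Ee_1$ is anisotropic, and we complete $e_0,e_1$ to an
orthogonal basis.

The reflection in $e_2$ is admissible, and so are its conjugates under $U$.
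Since $U$ is dense in $U(m,1)$, their mirrors have no common point.
\end{proof}

\subsection{The fibers of an odd function}
Let $f:M_\La\to A$ be a nonconstant morphism to an elliptic curve.
Take a Zariski open subset $A^\circ\subset A$ as in Facts \ref{top} (ii).
By a \emph{general fiber} of $f$, we mean a connected component of a fiber over
a point of $A^\circ$.
It is a smooth closed hypersurface of $M_\La$.

\begin{Lem}\label{fiber}
Let $X$ be a general fiber of $f$, and put $\Ga:=\Mon(X)$.
\begin{enumerate}[{\rm (i)}]
\item $\Ga$ is a normal subgroup of infinite index in $\La$.
\item If $D\subset M_\La$ is a connected complex submanifold and $f(D)$ is a
point, then $\pi_1(D)$ has finite image in $\La/\Ga$.
\end{enumerate}
\end{Lem}

This lemma is proved in Appendix \ref{section-pi1}.

\begin{Prop}\label{odd}
Let $s$ be an admissible reflection, and let $\psi\in\CP$ be nonconstant with
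$\psi\circ s=-\psi$.
Let $\La$ be a level normalized by $s$ such that $\psi$ descends to a morphism
$f:M_\La\to\C/\Omega$.
For a general fiber $X$ of $f$, the group $\Ga:=\Mon(X)$ is Zariski dense in $G$
and has infinite index in $\La$. Moreover,
$$
\dim H_2(\Ga,\Q)=\infty .
$$
In particular, $\Ga$ is not finitely presented.
\end{Prop}

Such a level exists inside any given one. Indeed, if $\psi$ descends to
$M_{\La_1}$, we can take $\La=\La_1\cap s\La_1s$.

\begin{proof}
The index is infinite by Lemma \ref{fiber} (i).
The rest takes three steps.

Step 1: Zariski density.
If $\Ga$ were trivial, the inclusion of $X$ would lift to $\B$.
This is impossible, because $\dim X\geq 1$ and a bounded holomorphic function
on a smooth connected variety is constant.
As $\La$ is torsion-free, $\Ga$ is infinite.
Its Zariski closure is thus a $\Q$-subgroup of $G$ of positive dimension.
It is normalized by $\La$, and hence by $G$, by Facts \ref{ball} (i).
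Since $G$ is almost $\Q$-simple, the closure equals $G$.

Step 2: The contracted mirror.
The reflection $s$ induces a holomorphic involution of $M_\La$.
Let $D$ be the connected component of its fixed locus that contains the image
of $\B_v$.
It is a closed complex submanifold of codimension one.
The identity $f\circ s=-f$ shows that $f(D)$ consists of $2$-torsion points.
Since $D$ is connected, $f(D)$ is a point.

Let $W\subset v^\perp$ be an anisotropic plane of signature $(1,1)$, and let
$\B_W\subset\B_v$ be the disc of negative lines in $W\otimes_E\C$.
The subgroup $\La_W$ of $\La$ which fixes $W^\perp$ pointwise is an arithmetic
subgroup of the anisotropic group $SU(W)$.
Hence $C:=\La_W\backslash\B_W$ is a compact Riemann surface, and it maps to $D$.

Let $\ell$ be the tautological line bundle on $\B$.
In the metric $-h$, its standard section has squared norm $1-|z|^2$, so $\ell$
has positive curvature.
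The normal bundle of $\B_v$ in $\B$ is $\mathrm{Hom}(\ell,\C v)$, and $\La_W$
fixes $v$. Thus the normal bundle $N_D$ of $D$ satisfies
\begin{align}\label{negative}
\deg(N_D|_C)=-\deg(\ell|_C)<0 .
\end{align}

Step 3: The second homology.
Put $\widehat{M}:=\Ga\backslash\B$.
This is a Galois cover of $M_\La$ with infinite group $\La/\Ga$.
By Lemma \ref{fiber} (ii), the image of $\pi_1(D)$ in this group is finite.
Therefore the preimage of $D$ has infinitely many connected components
$D_1,D_2,\ldots$, and each is a finite cover of $D$.
They are pairwise disjoint closed smooth hypersurfaces of $\widehat{M}$.

Let $C_j$ be a connected component of $C\times_D D_j$.
It is a compact Riemann surface mapping to $D_j$, so it defines a class
$[C_j]\in H_2(\widehat{M},\Q)$.
For $i\neq j$, the line bundle $\CO(D_i)$ is trivial on $C_j$.
For $i=j$, it restricts to the pull-back of $N_D|_C$.
By (\ref{negative}), we obtain
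$$
\bigl\langle c_1(\CO(D_i)),[C_j]\bigr\rangle=0\quad(i\neq j),\qquad
\bigl\langle c_1(\CO(D_j)),[C_j]\bigr\rangle<0 .
$$
Hence the classes $[C_j]$ are linearly independent.
Since $\Ga$ acts freely on the contractible space $\B$, we have
$H_2(\Ga,\Q)=H_2(\widehat{M},\Q)$, and this space is infinite-dimensional.
The second rational homology of a finitely presented group is
finite-dimensional, so $\Ga$ is not finitely presented.
\end{proof}

\subsection{Approximation of a germ}
\begin{proof}[Proof of Theorem \ref{main}]
Let $(t,u)$ be coordinates as in Definition \ref{converge}.
We regard them as coordinates on $\B$ near a lift $o$ of the base point of $S$.
By Lemma \ref{basis}, there is an admissible reflection $s$ with $s(o)\neq o$.
Let $M_0'$ be an affine open neighborhood of the base point in $M_0$.
We take a closed Euclidean ball $K\subset\B$ centered at $o$, so small that
\begin{enumerate}[(a)]
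\item $(t,u)$ are coordinates near $K$, and $K$ maps injectively into $M_0'$,
\item $s(K)$ lies in a closed Euclidean ball $K'$ disjoint from $K$,
\item each $u_i$ is a uniform limit on $K$ of regular functions on $M_0'$.
\end{enumerate}
For (c), expand $u_i$ as a power series in $m$ regular functions that form
local coordinates.

Fix a polydisc $\De$ about $0$ in the coordinates $(t,u)$, relatively compact
in the interior of $K$.
Cauchy's estimates and the implicit function theorem give the following
statement, for $1\leq l\leq m-n$.
\begin{itemize}
\item[($*$)] If holomorphic functions $\psi_1,\ldots,\psi_l$ are sufficiently
close to $u_1,\ldots,u_l$ on $K$, then their common zero set in $\De$ is the
graph of a map which expresses $u_1,\ldots,u_l$ in terms of the other
coordinates. This map tends to $0$ uniformly as the errors tend to $0$.
\end{itemize}

We first construct a hypersurface.
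The union of the disjoint balls $K$ and $K'$ is polynomially convex.
By the Oka--Weil theorem, there are polynomials arbitrarily close to $u_1$ on
$K$ and to $0$ on $K'$.
By Proposition \ref{dense}, there is $\vph\in\CP$ arbitrarily close to $u_1$ on
$K$ and to $0$ on $s(K)$. Then
$$
\psi:=\vph-\vph\circ s\in\CP
$$
satisfies $\psi\circ s=-\psi$ and is close to $u_1$ on $K$.
In particular, it is nonconstant.

Take $\La\subset\La_0$ and $f:M_\La\to A=\C/\Omega$ as in Proposition \ref{odd}.
Choose a small $\varepsilon\in\C$ whose class lies in $A^\circ$, and put
$\psi_1:=\psi-\varepsilon$.
By ($*$), the zero set of $\psi_1$ in $\De$ is connected.
Its image therefore lies in one general fiber $X$ of $f$.
The group $\Ga:=\Mon(X)$ has the properties stated in Proposition \ref{odd}.

Next we lower the dimension.
The preimage $M'$ of $M_0'$ in $M_\La$ is affine, and we embed it in an affine
space.
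By (c), the functions $u_2,\ldots,u_{m-n}$ are approximated on $K$ by
polynomials $\psi_2,\ldots,\psi_{m-n}$ on this affine space.
Let $e\geq 1$ bound their degrees.
Perturb them successively to general polynomials of degree $e$, and apply
Facts \ref{top} (iii) in the $e$-th Veronese embedding.
We find that
$$
Y:=X\cap M'\cap(\psi_2=\cdots=\psi_{m-n}=0)
$$
is smooth and connected of dimension $n$, and that $\pi_1(Y)$ maps onto
$\pi_1(X)$. Hence $\Mon(Y)=\Ga$.

Let $Z$ be the Zariski closure of the image of $Y$ in $M_0$.
It is irreducible of dimension $n$.
By Facts \ref{top} (i), the group $\Mon(Z)$ contains $\Ga$ with finite index.
It therefore satisfies (i), (ii), and (iii).
By ($*$), $Z$ contains a graph $u=\eta(t)$ over a fixed polydisc, and $\eta$ is
as small as we wish. This completes the proof.
\end{proof}

\subsection{A reflection as a local monodromy}
\begin{proof}[Proof of Theorem \ref{reflection}]
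Take the basis of Lemma \ref{basis}, the lattice $L:=\bigoplus_k\CO_Ee_k$, and
the corresponding coordinates $z_1,\ldots,z_m$ on $\B$.
Let $r$ multiply $e_1$ by $\zeta$, and let $s$ multiply $e_2$ by $-1$;
each fixes the other basis vectors.
Then $r$ and $s$ commute and preserve $L$, and $s$ is admissible.

Let $q$ be the order of $\zeta$. The operator
$$
\vph\longmapsto\frac{1}{2q}\sum_{j=0}^{q-1}
\bigl(\vph\circ r^j-\vph\circ r^js\bigr)
$$
is continuous, preserves $\CP$, and fixes the function $z_2$.
We apply it to an element of $\CP$ close to $z_2$, given by
Proposition \ref{dense}.
We obtain $\psi\in\CP$ which is nonconstant on the $z_2$-axis and satisfies
$$
\psi\circ r=\psi,\qquad \psi\circ s=-\psi .
$$
Choose a level $\La$ preserving $L$ such that $\psi$ descends to
$f:M_\La\to A$.
After intersecting $\La$ with its conjugates under the finite group
$\langle r,s\rangle$, we may assume that $r$ and $s$ normalize it.

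There is a point $x$ on the $z_2$-axis whose image in $A$ lies in $A^\circ$.
Let $X$ be the general fiber through the image of $x$.
Proposition \ref{odd} gives (i).

Since $r$ fixes $x$ and $f\circ r=f$, the hypersurface $X$ is stable under $r$.
The invariance of $\psi$ also gives $\pa_1\psi(x)=0$, so $\pa_1$ is tangent to
$X$ at $x$.
Thus $r$ acts on $X$ near $x$ as the multiplication of one coordinate by $\zeta$.
In particular, $X^\circ$ is dense in $X$.

The group $\La\langle r\rangle$ preserves $L$ and $h$, and it acts freely on the
preimage of $X^\circ$ in $\B$.
Hence the polarized family descends to $X'$.
The map $X^\circ\to X'$ is a finite cover, so the monodromy group of $X'$
contains $\Mon(X^\circ)=\Mon(X)$ with finite index.
Finally, consider the fixed divisor of $r$ in $X$ through $x$.
A small loop around its image, traversed a suitable number of times prime to
$q$, lifts to a path from a point $y$ near $x$ to $r(y)$.
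Its circuit transformation is $r$.
\end{proof}

\appendix
\section{Fundamental groups of fibers}\label{section-pi1}
Here we give the two topological arguments postponed above.

\begin{proof}[Proof of Lemma \ref{fiber}]
Put $M^\circ:=f^{-1}(A^\circ)$, and let $R$ be the kernel of
$\pi_1(M^\circ)\to\pi_1(A^\circ)$.
By the homotopy exact sequence, $R$ is the image of $\pi_1(X)$.
The map $\pi_1(M^\circ)\to\La$ is surjective and sends $R$ onto $\Ga$.
Hence $\Ga$ is normal.
The homomorphism $f_*:\La\to\pi_1(A)\cong\Z^2$ kills $\Ga$, and its image has
finite index by Facts \ref{top} (i). This proves (i).

Let $\delta\subset A$ be a small disc centered at the point $f(D)$, such that
the punctured disc $\delta^*$ lies in $A^\circ$.
Let $O$ be the connected component of $f^{-1}(\delta)$ containing $D$, and put
$O^*:=O\cap f^{-1}(\delta^*)$.
This is the complement of a proper analytic subset of $O$.
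Thus $O^*$ is connected, and $\pi_1(O^*)$ maps onto $\pi_1(O)$.

Consider the homomorphism $\nu:\pi_1(O^*)\to\pi_1(\delta^*)=\Z$ induced by $f$.
Its kernel maps into $R$, and hence into $\Ga$.
Therefore the image of $\pi_1(O)$ in $\La/\Ga$ is a quotient of the cyclic group
$\mathrm{Im}\,\nu$.
Take a small holomorphic disc in $O$, centered at a point of $D$, on which $f$
takes the value $f(D)$ only at the center.
Its boundary is a loop in $O^*$ with $\nu>0$, and this loop is trivial in
$\pi_1(O)$.
Hence the cyclic quotient is finite. Since $D\subset O$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{higher-rank}]
The Hilbert scheme of a projective compactification of $N$ has countably many
components.
By Facts \ref{top} (ii) and noetherian induction, we obtain countably many
pairs of morphisms
$$
p_i:Y_i\to S_i,\qquad q_i:Y_i\to N
$$
with the following properties.
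The varieties $Y_i$ and $S_i$ are smooth and connected, and $p_i$ is a locally
trivial topological fibration with connected fibers.
For each irreducible subvariety $Z\subset N$, some $q_i$ maps a fiber of $p_i$
isomorphically onto a dense open subset of $Z^{\rm reg}$.

Let $\Sigma$ be the union of the closures of the images of those $q_i$ which are
not dominant.
If $Z\not\subset\Sigma$, then the corresponding $q_i$ is dominant.
Hence $\La_i:=q_{i*}\pi_1(Y_i)$ has finite index in $\pi_1(N)$.
By the homotopy exact sequence of $p_i$, the image of $\pi_1(Z^{\rm reg})$ is
normal in $\La_i$.
If $\dim Z>0$, this image is infinite, as in Step 1 of the proof of
Proposition \ref{odd}.
By the normal subgroup theorem \cite{Margulis}, an infinite normal subgroup of
$\La_i$ has finite index.
\end{proof}

\end{document}
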